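\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\be}{{\mathbf e}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\SH}{{\mathbb H}}
\newcommand{\SN}{{\mathbb N}}
\newcommand{\SR}{{\mathbb R}}
\newcommand{\ST}{{\mathbb T}}
\newcommand{\SX}{{\mathbb X}}
\newcommand{\SZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp conditionality exponent]{The sharp conditionality exponent of quasi-greedy bases in Hilbert spaces}
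\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a basis of a Hilbert space with quasi-greedy constant $K$ has conditionality constants $k_N=O((\log N)^{\al})$, where $\al=\frac2\pi\arccos\frac1K$. For every $K>1$ we construct a basis with constant exactly $K$ which attains this order. The upper bound comes from optimal Lorentz embeddings, which hold at the endpoints. This sharpens theorems of Garrig\'os and Wojtaszczyk, and of Ansorena, Bello and Wojtaszczyk. In $L^p$, $1<p<\infty$, we obtain the exponent $1-c_p/K$, where the order $1/K$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-greedy bases, introduced by Konyagin and Temlyakov \cite{KT}, are those for which the thresholding algorithm converges. They may be conditional, even in a Hilbert space \cite{Wo}. In this paper we determine how conditional such a basis can be when its quasi-greedy constant is given.

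We begin with the notation. Let $\SX$ be a real or complex Banach space. By a \emph{basis} we mean a normalized complete minimal system $\{\be_j\}_{j=1}^\infty$ whose coefficient functionals $a_j(\cdot)$ are uniformly bounded; all our examples will be Schauder bases. For a finite set $A$, put $S_Ax=\sum_{j\in A}a_j(x)\be_j$. We write $G_Nx$ for any sum $S_Ax$ in which $A$ selects $N$ coefficients of largest modulus. The basis is \emph{quasi-greedy} if
\begin{equation}\label{K}
\|G_Nx\|\le K\|x\|,\qquad x\in\SX,\ N\ge1,
\end{equation}
and the least such $K$ is its \emph{quasi-greedy constant}. In this case $G_Nx\to x$ for all $x$ \cite{Wo}. Conditionality is measured by
\[
k_N=\sup_{|A|\le N}\|S_A\|.
\]
For a quasi-greedy basis of a Hilbert space, $k_N$ is also comparable to the worst ratio between $\|x-G_Nx\|$ and the error of best $N$-term approximation \cite{GHO}.

Every quasi-greedy basis has $k_N=O(\log N)$ \cite{DKK}. In Hilbert spaces, Garrig\'os and Wojtaszczyk \cite{GW} lowered this to $O((\log N)^{\al_{GW}})$, with
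\[
\al_{GW}=\tfrac12\min\Big\{\log_2\tfrac{1+\dt}{1-\dt},\ 1+\log_2(1+\dt)\Big\},\qquad \dt=\sqrt{1-K^{-2}}.
\]
They also showed that no exponent below $1$ works for all $K$ at once. A bound with some exponent below $1$ was later proved in all superreflexive spaces \cite{AAGHR}. Many further examples appear in \cite{AAW,AADK}, and Ansorena \cite{An} gave quasi-greedy bases of $\ell^2$ with $k_N\approx(\log N)^\al$ for each $0<\al<1$. To our knowledge, the best exponent for a given $K$ was not known for any $K>1$. We show that it is
\begin{equation}\label{alpha}
\al(K)=\frac2\pi\arccos\frac1K=\frac2\pi\arcsin\dt .
\end{equation}

\begin{theorem}\label{Th1}
Every basis of a Hilbert space with quasi-greedy constant $K$ satisfies
\[
k_N\le C_K\,(\log N)^{\al(K)},\qquad N\ge2.
\]
For besselian bases and for hilbertian bases, the same holds with exponent $\al(K)/2$.
\end{theorem}

Here \emph{besselian} means that $\sum|a_j(x)|^2\lesssim\|x\|^2$ for finitely supported $x$, and \emph{hilbertian} means the reverse inequality. In these two cases the constant in the theorem also depends on the constant in that inequality.

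One has $\al(K)<\dt<\al_{GW}$ for every $K>1$. For instance, at $K=\sqrt2$ the exponent drops from $0.885\ldots$ to $1/2$. As $K\to\infty$ we have $1-\al(K)\sim2/(\pi K)$, whereas $1-\al_{GW}\approx K^{-2}$.

Theorem \ref{Th1} follows from a stronger statement. Let $(a_n^*(x))$ be the nonincreasing rearrangement of $(|a_j(x)|)$. We use the quasi-norm of the Lorentz space $\ell^{2,r}$ in its dyadic form
\[
\|x\|_{2,r}=\Big(\sum_{j\ge0}\mu_j(x)^r\Big)^{1/r},\qquad \mu_j(x)=2^{j/2}a^*_{2^j}(x).
\]
Wojtaszczyk \cite{Wo} proved that a quasi-greedy basis places a Hilbert space between $\ell^{2,1}$ and $\ell^{2,\infty}$. Ansorena, Bello and Wojtaszczyk \cite{ABW} replaced $1$ and $\infty$ by some indices in $(1,\infty)$. We identify the best ones.

\begin{theorem}\label{Th2}
Let $\{\be_j\}$ be a basis of a Hilbert space $\SH$ with quasi-greedy constant $K$, and set $q=\frac2{1+\al(K)}$ and $q'=\frac2{1-\al(K)}$. Then
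\begin{equation}\label{Lor}
C_K^{-1}\|x\|_{2,q'}\le\|x\|\le C_K\|x\|_{2,q},\qquad x\in\SH.
\end{equation}
\end{theorem}

Both theorems are sharp for each value of $K$, with no loss in $K$ or in the exponent.

\begin{theorem}\label{Th3}
For every $K>1$ there is a Schauder basis of $\ell^2$ with quasi-greedy constant exactly $K$ such that
\[
k_N\approx(\log N)^{\al(K)},\qquad N\ge2,
\]
and for which \eqref{Lor} fails if $q$ is increased or $q'$ is decreased. There are also a besselian basis and a hilbertian basis, both with constant $K$, such that $k_N\approx(\log N)^{\al(K)/2}$.
\end{theorem}

Theorems \ref{Th1} and \ref{Th2} are proved in \S2. We start from the two-vector inequality of \cite[Lemma 2.2]{GW}. In \cite{GW} it is iterated dyadically. We apply it instead to left and right fractional integrals of the blocks of $x$, and integrate over the position of the cut. The value \eqref{alpha} is the one at which the interactions between different blocks cancel.

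Theorem \ref{Th3} is proved in \S3. The underlying space comes from the Olevskii-type construction of \cite{Wo,GW}, written with averaging projections as in \cite{DKK,AADK}. The new point is the exact control of $K$, for which we use a strict form of the condition of Helson and Szeg\H o \cite{HS}. In \S3.4 we deduce the optimal Gurarii--James exponents for Schauder bases of Hilbert spaces. Appendix I contains two integrals needed in \S2, and Appendix II treats $L^p$ and other UMD spaces.

When $K=1$, a basis of a Hilbert space is orthonormal \cite[Corollary 2.3]{GW} and there is nothing to prove. So in \S\S2--3 we fix $K>1$, and write $\al=\al(K)$ and $\dt=\sin(\pi\al/2)$.

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}

Let $\{\be_j\}$ be a basis of $\SH$ satisfying \eqref{K}. We write $\supp x=\{j:a_j(x)\ne0\}$, $\|x\|_\infty=\max_j|a_j(x)|$ and $\bone_A=\sum_{j\in A}\be_j$. Following \cite{GW}, $x\succcurlyeq y$ means that the supports are disjoint and that every nonzero coefficient of $x$ has modulus at least $\|y\|_\infty$.

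We need two known estimates, from \cite[Theorem 3]{Wo} and \cite[Theorems 1.1 and 4.3]{ABW} respectively: there are $C,r<\infty$ such that
\begin{equation}\label{known}
\|x\|\le C|\supp x|^{1/2}\|x\|_\infty\qquad\text{and}\qquad\|x\|_{2,r}\le C\|x\|.
\end{equation}
Both $C$ and $r$ can be chosen to depend only on $K$. Otherwise, for each $n$ there would be a basis satisfying \eqref{K} but not \eqref{known} with $C=r=n$. The $\ell^2$-sum of these bases would satisfy \eqref{K}, and would fail \eqref{known} for all $C$ and $r$. Until the end of the proof of Theorem \ref{Th2}, implicit constants depend only on $K$.

Our first lemma removes the order condition from \cite[Lemma 2.2]{GW}, at the cost of an error term.

\begin{lemma}\label{L1}
If $x$ and $y$ have finite disjoint supports, then
\[
2|\langle x,y\rangle|\le\dt\big(\|x\|^2+\|y\|^2\big)+C_K|\supp x|\,\|y\|_\infty^2 .
\]
\end{lemma}

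\begin{proof}
Suppose first that $x\succcurlyeq y$. For $|\zeta|=1$, \eqref{K} gives $(1-\dt^2)\|x\|^2\le\|x-\dt\zeta y\|^2$. Expanding the square and choosing $\zeta$, we recover the inequality of \cite{GW},
\begin{equation}\label{GW}
2|\langle x,y\rangle|\le\dt\big(\|x\|^2+\|y\|^2\big).
\end{equation}
In general, put $\tau=\|y\|_\infty$, $E=\{j\in\supp x:|a_j(x)|<\tau\}$ and $z=2\tau\bone_E$. Then $x\pm z\succcurlyeq y$. Averaging \eqref{GW} over the two signs and using the parallelogram law, we get
\[
2|\langle x,y\rangle|\le\dt\big(\|x\|^2+\|z\|^2+\|y\|^2\big).
\]
By \eqref{known}, $\|z\|^2\lesssim\tau^2|\supp x|$.
\end{proof}

The next lemma is a computation with arbitrary vectors $y_1,\dots,y_m\in\SH$. Let $\nu$ be one of the two numbers $(1\pm\al)/2$, and let $\sigma$ be the sign of $2\nu-1$, so that
\begin{equation}\label{cos}
\sigma\dt=-\cos\pi\nu .
\end{equation}
Choose $d_j>0$ with $\|y_j\|\le d_j^\nu$. For a nonempty interval of integers $J\subset[1,m]$, write $y_J=\sum_{j\in J}y_j$ and $d_J=\sum_{j\in J}d_j$. Set
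\[
y=\sum_{j=1}^my_j,\qquad L=\sum_{j=1}^md_j,\qquad D=\max_J\|y_J\|,\qquad M=\max_J\frac{\|y_J\|}{d_J^\nu}.
\]
We place $y_j$ at the point $s_j=d_1+\dots+d_{j-1}+d_j/2$ of $[0,L]$.

Let $\kappa(t)=t^{-\nu}$ for $t>0$ and $\kappa(t)=0$ for $t\le0$. Given $0<\e\le1/4$, let $\kappa_j$ be obtained by replacing $\kappa$ on $(0,\e d_j)$ by its mean value there, which is $(\e d_j)^{-\nu}/(1-\nu)$. For $s\in\SR$ define
\begin{gather*}
u(s)=\sum_j\kappa_j(s-s_j)\,y_j,\qquad v(s)=\sum_j\kappa_j(s_j-s)\,y_j,\\
\Phi(s)=\dt\big(\|u(s)\|^2+\|v(s)\|^2\big)-2\sigma\re\langle u(s),v(s)\rangle .
\end{gather*}

\begin{lemma}\label{L2}
Put $W=\big(\frac\nu{1-\nu}\big)^2\sum_j(\e d_j)^{1-2\nu}\|y_j\|^2$. For all $T\ge2L$,
\[
\int_{-T}^T\Phi(s)\,ds=\frac{2\dt}{2\nu-1}\Big(W-T^{1-2\nu}\|y\|^2\Big)+O\big(\e^{2-\nu}ML+D^2LT^{-2\nu}\big).
\]
\end{lemma}

\begin{proof}
Write $\Theta(T)=T^{1-2\nu}/(2\nu-1)$ and
\[
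I(T)=\int_{-T}^T\Phi(s)\,ds+2\dt\,\Theta(T)\|y\|^2 .
\]
We first compute the limit of $I(T)$ as $T\to\infty$. Note that $\Theta(T+c)=\Theta(T)+o(1)$ for fixed $c$.

Expand $\Phi$ as a double sum over $j,l$, and split it as $\Phi_1+\Phi_2+\Phi_3$. Here $\Phi_1$ consists of the terms with $j=l$. The sum $\Phi_2$ consists of the terms with $j\ne l$, with $\kappa$ in place of $\kappa_j$ and $\kappa_l$. The remainder is $\Phi_3$.

Direct integration gives
\[
\int_0^T\kappa_j^2=\Big(\frac\nu{1-\nu}\Big)^2\frac{(\e d_j)^{1-2\nu}}{2\nu-1}-\Theta(T).
\]
Since $\kappa_j(t)\kappa_j(-t)=0$, it follows that
\begin{equation}\label{Phi1}
\int_{-T}^T\Phi_1=\frac{2\dt\,W}{2\nu-1}-2\dt\,\Theta(T)\sum_j\|y_j\|^2+o(1).
\end{equation}

Next let $j<l$ and $\Delta=s_l-s_j$. By Lemma \ref{Lbeta} in Appendix I, the coefficient of $\re\langle y_j,y_l\rangle$ in $\int_{-T}^T\Phi_2$ is
\[
4\dt\big(b_\nu\Delta^{1-2\nu}-\Theta(T)\big)+4\sigma\cos(\pi\nu)\,b_\nu\Delta^{1-2\nu}+o(1).
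\]
The terms containing $\Delta$ cancel by \eqref{cos}. Hence
\begin{equation}\label{Phi2}
\int_{-T}^T\Phi_2=-4\dt\,\Theta(T)\sum_{j<l}\re\langle y_j,y_l\rangle+o(1).
\end{equation}

To estimate $\Phi_3$, let $\rho_j=\kappa_j-\kappa$. This function is supported in $[0,\e d_j]$, has integral zero, and satisfies $\int|\rho_j|\lesssim(\e d_j)^{1-\nu}$. The intervals $|s-s_j|\le d_j/4$ are disjoint, and $\Phi_3$ vanishes outside them. On the $j$th interval,
\[
\Phi_3=2\re\big\langle y_j,\ \rho_j(s-s_j)(\dt u_j-\sigma v_j)+\rho_j(s_j-s)(\dt v_j-\sigma u_j)\big\rangle,
\]
where
\[
u_j(s)=\sum_{l<j}(s-s_l)^{-\nu}y_l,\qquad v_j(s)=\sum_{l>j}(s_l-s)^{-\nu}y_l .
\]
Fix $s$ in that interval. The set $J(t)=\{l<j:s-s_l<t\}$ is empty for $t\le d_j/4$. Whenever it is nonempty, it is an interval with $d_{J(t)}\le2t$. Therefore
\[
\|u_j'(s)\|=\nu(\nu+1)\Big\|\int_{d_j/4}^\infty t^{-\nu-2}\,y_{J(t)}\,dt\Big\|\lesssim M\int_{d_j/4}^\infty\frac{dt}{t^2}\lesssim\frac M{d_j},
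\]
and the same bound holds for $v_j'$. As $\int\rho_j=0$, we may subtract $u_j(s_j)$ and $v_j(s_j)$ from $u_j$ and $v_j$ before integrating. This gives
\begin{equation}\label{Phi3}
\Big|\int_\SR\Phi_3\Big|\lesssim\sum_jd_j^\nu\,(\e d_j)^{2-\nu}\frac M{d_j}=\e^{2-\nu}ML .
\end{equation}
By \eqref{Phi1}--\eqref{Phi3}, the limit $I(\infty)$ exists and equals $\frac{2\dt W}{2\nu-1}+O(\e^{2-\nu}ML)$.

Finally, let $|s|\ge2L$. Then one of $u(s),v(s)$ is zero, and the other is $\sum_j|s-s_j|^{-\nu}y_j$. The numbers $|s-s_j|^{-\nu}-|s|^{-\nu}$ are monotone in $j$ and of size $O(L|s|^{-\nu-1})$. By Abel summation, that vector equals $|s|^{-\nu}y+O(DL|s|^{-\nu-1})$. Thus
\[
\Phi(s)=\dt|s|^{-2\nu}\|y\|^2+O\big(D^2L|s|^{-2\nu-1}\big).
\]
So $I'(T)=O(D^2LT^{-2\nu-1})$ for $T\ge2L$, and $I(T)=I(\infty)+O(D^2LT^{-2\nu})$.
\end{proof}

The two choices of $\nu$ now give an upper and a lower estimate.

\begin{proposition}\label{P1}
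Let $y_1,\dots,y_m\in\SH$ and $\eta_1,\dots,\eta_m\ge0$. Suppose that, for $2\le n\le m$ and all $c_j\ge0$, the vectors $u=\sum_{j<n}c_jy_j$ and $v=\sum_{j\ge n}c_jy_j$ satisfy
\begin{equation}\label{hyp}
2|\langle u,v\rangle|\le\dt\big(\|u\|^2+\|v\|^2\big)+\eta_n^2\max_{j\ge n}c_j^2 .
\end{equation}
Then, with $J$ ranging over intervals,
\begin{align}
\Big\|\sum_jy_j\Big\|^q&\lesssim\sum_j\|y_j\|^q+\sum_j\eta_j^q,\label{up}\\
\sum_j\|y_j\|^{q'}&\lesssim\max_J\|y_J\|^{q'}+\sum_j\eta_j^{q'}.\label{low}
\end{align}
\end{proposition}

\begin{proof}
By a limiting argument we may assume that all $\eta_j>0$. We use Lemma \ref{L2} with
\[
d_j=\|y_j\|^{1/\nu}+(\eta_j/\e)^{1/\nu}.
\]
For $s_{n-1}<s<s_n$, the vectors $u(s)$ and $v(s)$ have the form required in \eqref{hyp}, with $\max_{j\ge n}c_j\le(\e d_n)^{-\nu}/(1-\nu)$. Since $\eta_n\le\e d_n^\nu$, we obtain $\Phi(s)\ge-C\e^{2-2\nu}$. Outside $[s_1,s_m]$ one of the two vectors vanishes, so $\Phi\ge0$ there. Hence Lemma \ref{L2} gives
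\begin{equation}\label{master}
\sigma\big(T^{1-2\nu}\|y\|^2-W\big)\le C\big(\e^{2-2\nu}(1+M)L+D^2LT^{-2\nu}\big),\qquad T\ge2L .
\end{equation}

To prove \eqref{up}, take $\nu=1/q$ and $\e=1/4$, so that $\sigma=1$. It is enough to show that $M\lesssim1$. The hypothesis passes to subintervals, so we may discard the vectors outside an interval where $M$ is attained. Then $\|y\|=D=ML^\nu$. Moreover $W\lesssim L$, because $\|y_j\|\le d_j^\nu$. For $T=\la L$, \eqref{master} becomes
\[
\la^{1-2\nu}M^2\le C_1\big(1+M+\la^{-2\nu}M^2\big).
\]
Choosing $\la=2C_1+2$ yields $M^2\lesssim1+M$, as required.

To prove \eqref{low}, take $\nu=1/q'$, so that $\sigma=-1$. Among all partitions of $\{1,\dots,m\}$ into intervals $J$, choose one that maximizes $\sum_J\|y_J\|^{q'}$. Replace the $y_j$ by these block sums, and give each block the number $\eta_j$ of its first index. This preserves \eqref{hyp}. It does not decrease the left side of \eqref{low}, nor increase the right side.

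For the new family, maximality gives $\|y_J\|^{q'}\le\sum_{j\in J}\|y_j\|^{q'}$ for every interval $J$. Thus $M\le1$, whatever the value of $\e$. Put $V=\sum_j\|y_j\|^{q'}$. As $1-2\nu>0$ and $d_j\ge\|y_j\|^{q'}$, we have $W\gtrsim\e^{1-2\nu}V$. So \eqref{master} with $T=2L$ gives
\[
V\le C_2\big(\e L+\e^{2\nu-1}D^2L^{1-2\nu}\big),
\]
with $C_2\ge1$ independent of $\e$. Fix $\e=1/(4C_2)$. If $L\le2V$, the first term can be absorbed, and we get $V\lesssim D^2V^{1-2\nu}$, that is, $V\lesssim D^{q'}$. If $L>2V$, then $V<L-V=\e^{-q'}\sum_j\eta_j^{q'}$. In both cases \eqref{low} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Since $G_Nx\to x$, we may assume that $x$ has finite support. Arrange its terms by decreasing modulus. Write $x=x_0+\dots+x_m$, where $x_j$ collects the terms with rank in $[2^j,2^{j+1})$, and put $\mu_j=\mu_j(x)$. By \eqref{known}, $\|x_j\|\lesssim\mu_j$.

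A combination of $x_0,\dots,x_{n-1}$ has fewer than $2^n$ nonzero coefficients, while
\[
\Big\|\sum_{j\ge n}c_jx_j\Big\|_\infty\le2^{-n/2}\mu_n\max_{j\ge n}c_j .
\]
By Lemma \ref{L1}, the family $(x_j)$ satisfies \eqref{hyp} with $\eta_n=C\mu_n$. The upper bound in \eqref{Lor} now follows from \eqref{up}.

For the lower bound we must make the error terms small. Let $\ell$ be a large integer, and choose a residue class $\Gamma$ modulo $\ell$ with
\[
\sum_{j\in\Gamma}\mu_j^{q'}\le\ell^{-1}\|x\|_{2,q'}^{q'}.
\]
Cut $\{0,\dots,m\}$ just before each element of $\Gamma$. This produces intervals $J_i$ of length at most $\ell$. Set $y_i=\sum_{j\in J_i}x_j$. Each sum of consecutive $y_i$ is a difference of two greedy sums of $x$, so it has norm at most $2K\|x\|$. The family $(y_i)$ satisfies \eqref{hyp} with only the errors $C\mu_j$, $j\in\Gamma$, since the first block needs none. By \eqref{low},
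\begin{equation}\label{blocks}
\sum_i\|y_i\|^{q'}\lesssim\|x\|^{q'}+\ell^{-1}\|x\|_{2,q'}^{q'}.
\end{equation}

If $j\in J_i$, then $y_i$ has at least $2^j$ coefficients of modulus at least $a^*_{2^{j+1}}(x)$. Hence $\mu_{j+1}\le\sqrt2\,\mu_j(y_i)$. We may assume that $r\ge q'$ in \eqref{known}, and then H\"older's inequality gives
\[
\sum_{j\in J_i}\mu_{j+1}^{q'}\lesssim\ell^{1-q'/r}\|y_i\|_{2,r}^{q'}\lesssim\ell^{1-q'/r}\|y_i\|^{q'}.
\]
Sum over $i$, and use \eqref{blocks} together with $\mu_0=\|G_1x\|\le K\|x\|$. We obtain
\[
\|x\|_{2,q'}^{q'}\lesssim\ell^{1-q'/r}\|x\|^{q'}+\ell^{-q'/r}\|x\|_{2,q'}^{q'}.
\]
The last term is absorbed once $\ell$ is large enough in terms of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $|A|\le N$. Then $\mu_j(S_Ax)\le\mu_j(x)$ for all $j$, and $\mu_j(S_Ax)=0$ when $2^j>N$. By H\"older's inequality,
\[
\|S_Ax\|_{2,r_1}\le(1+\log_2N)^{1/r_1-1/r_2}\|x\|_{2,r_2},\qquad r_1\le r_2 .
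\]
Take $(r_1,r_2)=(q,q')$ and apply \eqref{Lor}. Since $1/q-1/q'=\al$, this proves the first assertion. The quantity $\|x\|_{2,2}$ is equivalent to the $\ell^2$ norm of the coefficients. So we may use the pair $(q,2)$ for a besselian basis, and the pair $(2,q')$ for a hilbertian one. Both give the exponent $\al/2$.
\end{proof}

\section{Proof of Theorem \ref{Th3}}

\subsection{A construction with prescribed quasi-greedy constant}

Integrals over $\ST=[-\pi,\pi]$ are taken with respect to $dt/2\pi$. Let $w>0$ be an even weight with $\int_\ST w=1$, and let $R\ge2$ be an integer. Split $\SN$ into consecutive intervals $B_1,B_2,\dots$ with $|B_k|=R^{2k}$. For a finitely supported sequence $x=(a_i)$, define
\[
\la_k(x)=R^{-k}\sum_{i\in B_k}a_i,\qquad f_x(t)=\sum_k\la_k(x)e^{ikt},\qquad Px=x-\sum_k\la_k(x)R^{-k}\bone_{B_k}.
\]
For the standard inner product $\langle\cdot,\cdot\rangle_2$, the map $P$ is the orthogonal projection onto the sequences with mean zero on each block. Let $\SH_{w,R}$ be the completion of the finitely supported sequences under the inner product
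\begin{equation}\label{norm}
\langle x,y\rangle=\langle Px,Py\rangle_2+\int_\ST f_x\overline{f_y}\,w .
\end{equation}
As $w$ is even, this also makes sense over the reals. The unit vectors are normalized, since $\|\be_i\|^2=(1-R^{-2k})+R^{-2k}$ for $i\in B_k$.

The theorem of Helson and Szeg\H o \cite{HS} bounds the angle between past and future in $L^2(w)$ by means of a function $h$ in the Hardy space $H^1$ with $|w-h|\le\dt w$. We show that a little room in this inequality gives the same bound for greedy sums.

\begin{theorem}\label{ThC}
Suppose that there is $h\in H^1$ such that
\begin{equation}\label{HS}
\omega:=\dt w-|w-h|>0\ \text{ a.e.},\qquad\int_\ST\omega^{-1}<\infty .
\end{equation}
If $R$ is large enough, the unit vectors form a Schauder basis of $\SH_{w,R}$ whose basis constant and quasi-greedy constant are at most $K$.
\end{theorem}

\begin{proof}
Write $h=\sum_{n\ge0}h_ne^{int}$ and $\omega_0=\int_\ST\omega$. Then $|h_n|\le2$ and $|1-h_0|\le\dt-\omega_0$. For finitely supported $x,y$, put
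\[
Q(x,y)=\overline{h_0}\langle Px,Py\rangle_2+\int_\ST f_x\overline{f_y}\,\overline h,\qquad
\rho(x)^2=\omega_0\|Px\|_2^2+\int_\ST|f_x|^2\omega .
\]
We have
\[
|\langle x,y\rangle-Q(x,y)|\le(\dt-\omega_0)\|Px\|_2\|Py\|_2+\int_\ST|f_x||f_y|(\dt w-\omega).
\]
The inequality $2ab\le\dt a^2+\dt^{-1}b^2$ then gives
\[
2|\langle x,y\rangle-Q(x,y)|\le\dt^2\|x\|^2+\|y\|^2-\dt\big(\rho(x)^2+\rho(y)^2\big).
\]
Consequently, any pair with
\begin{equation}\label{goal}
2|Q(x,y)|\le\dt\big(\rho(x)^2+\rho(y)^2\big)
\end{equation}
satisfies $\|x+y\|^2\ge(1-\dt^2)\|x\|^2$, that is, $\|x\|\le K\|x+y\|$.

Let $x$ and $y$ have disjoint supports. The terms of $Q(x,y)$ containing $\overline{h_0}$ add up to $\overline{h_0}\langle x,y\rangle_2=0$, so
\begin{equation}\label{Q}
Q(x,y)=\sum_{j>k}\overline{h_{j-k}}\,\la_j(x)\overline{\la_k(y)} .
\end{equation}
This sum is zero when $\max\supp x<\min\supp y$. Hence the unit vectors form a Schauder basis with basis constant at most $K$.

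It remains to check \eqref{goal} for $x\succcurlyeq y\ne0$. Put $\tau=\|y\|_\infty$, and let $s$ be the largest of the numbers $\|S_{B_k}x\|_2$ and $\|S_{B_k}y\|_2$, $k\ge1$. By the Cauchy--Schwarz inequality,
\[
\|S_{B_k}x\|_2^2\le\|Px\|_2^2+\Big(\int_\ST|f_x|\Big)^2\le\Big(\omega_0^{-1}+\int_\ST\omega^{-1}\Big)\rho(x)^2,
\]
and likewise for $y$. Thus
\begin{equation}\label{s}
s^2\le C_\omega\big(\rho(x)^2+\rho(y)^2\big),
\end{equation}
with $C_\omega$ independent of $R$. The nonzero coefficients of $x$ have modulus at least $\tau$, and those of $y$ at most $\tau$. Therefore
\[
|\la_j(x)|\le\min\{s,\ s^2\tau^{-1}R^{-j}\},\qquad|\la_k(y)|\le\min\{s,\ \tau R^k\}.
\]
Define $\xi\in\SR$ by $R^\xi=s/\tau$. Then
\[
|\la_j(x)\la_k(y)|\le s^2R^{-e(j,k)},\qquad e(j,k)=(j-\xi)_++(\xi-k)_+ .
\]
For $j>k$ we have
\[
e(j,k)\ge\max\{1,|j-\xi|,|k-\xi|\}\ge\tfrac12+\tfrac14|j-\xi|+\tfrac14|k-\xi| .
\]
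Inserting this in \eqref{Q}, we find
\[
|Q(x,y)|\le2s^2R^{-1/2}\Big(\sum_{j\in\SZ}2^{-|j-\xi|/4}\Big)^2\le CR^{-1/2}s^2,
\]
with $C$ absolute. In view of \eqref{s}, \eqref{goal} holds for all such pairs once $R$ is large.

This proves \eqref{K} for finitely supported vectors. For a general vector, apply it to the partial sums which contain the chosen greedy set, and pass to the limit.
\end{proof}

\subsection{Weights with extremal singularities}

Condition \eqref{HS} allows both a pole and a zero of the critical order $\al$.

\begin{proposition}\label{P2}
Let $\al_0,\al_1\in[0,\al]$. There is an even weight $w$ with $\int_\ST w=1$ which satisfies \eqref{HS} for some $h\in H^1$, and such that
\[
w(t)\approx|t|^{-\al_0}(\pi-|t|)^{\al_1},\qquad0<|t|<\pi .
\]
\end{proposition}

\begin{proof}
Put $\theta=\pi\al/2$ and $\beta=(1-\al)/2$, so that $\dt=\sin\theta$. Using principal branches in the unit disc, define
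\[
g(z)=(1-z)^{-\al_0}(1+z)^{\al_1}\exp\Big(\frac\theta8\big[(1-z)^\beta-(1+z)^\beta\big]\Big).
\]
This function belongs to $H^1$ and has real Taylor coefficients. The modulus of the exponential factor is bounded above and below. So $w=|g|/\|g\|_1$ is even and has the stated size. Let $h=g\cos\theta/\|g\|_1$.

By symmetry it suffices to consider $0<t<\pi$. There
\[
1-e^{it}=2\sin(t/2)\,e^{-i(\pi-t)/2},\qquad1+e^{it}=2\cos(t/2)\,e^{it/2}.
\]
Hence $g(e^{it})$ has argument $\varphi=\frac12\big(\al_0(\pi-t)+\al_1t\big)-\psi$, where
\[
\psi=\frac\theta8\Big[\big(2\sin\tfrac t2\big)^\beta\sin\tfrac{\beta(\pi-t)}2+\big(2\cos\tfrac t2\big)^\beta\sin\tfrac{\beta t}2\Big].
\]
We have $t^\beta(\pi-t)^\beta\lesssim\psi\le\theta/2$ and $0\le\varphi+\psi\le\theta$. It follows that $|\varphi|\le\theta-\psi$. By concavity of the cosine on $[0,\theta]$, this gives $\cos\varphi-\cos\theta\gtrsim\psi$. Now
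\[
\dt^2w^2-|w-h|^2=w^2\big(\sin^2\theta-|1-e^{i\varphi}\cos\theta|^2\big)=2w^2\cos\theta\,(\cos\varphi-\cos\theta).
\]
Dividing by $\dt w+|w-h|\le2\dt w$, we obtain
\[
\omega\gtrsim w\psi\gtrsim t^{\beta-\al_0}(\pi-t)^{\beta+\al_1}.
\]
Both exponents are smaller than $1$, so $1/\omega$ is integrable.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th3}}

Take $w$ from Proposition \ref{P2} and $R$ from Theorem \ref{ThC}. As in \cite[\S3.2]{GW}, we test the norm on Dirichlet kernels. Let
\[
x_m^\pm=\sum_{k=1}^m(\pm1)^kR^{-k}\bone_{B_k},\qquad m\ge1,
\]
so that $Px_m^\pm=0$. We have $|f_{x_m^+}(t)|\gtrsim m$ for $|t|\le1/m$, and $|f_{x_m^-}(t)|\lesssim\min\{m,(\pi-|t|)^{-1}\}$ on $\ST$. Integrating against $w$ gives
\begin{equation}\label{xpm}
\|x_m^+\|\gtrsim m^{(1+\al_0)/2},\qquad\|x_m^-\|\lesssim m^{(1-\al_1)/2}.
\end{equation}
Let $A$ be the union of the blocks $B_k$ with $k\le m$ even. Then $|A|\le2R^{2m}$ and $x_m^+=2S_Ax_m^--x_m^-$. Hence $\|x_m^+\|\le3k_N\|x_m^-\|$ whenever $N\ge2R^{2m}$, and we conclude that
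\begin{equation}\label{kN}
k_N\gtrsim(\log N)^{(\al_0+\al_1)/2},\qquad N\ge2 .
\end{equation}

Choose first $\al_0=\al_1=\al$. By \eqref{kN} and Theorem \ref{Th1}, $k_N\approx(\log N)^\al$. The quasi-greedy constant cannot be smaller than $K$, by Theorem \ref{Th1} and the strict monotonicity of \eqref{alpha}. Moreover, $a_n^*(x_m^\pm)\approx n^{-1/2}$ for $n\le|\supp x_m^\pm|$, so that $\|x_m^\pm\|_{2,r}\approx m^{1/r}$ for each $r$. Comparing with \eqref{xpm}, we see that neither index in \eqref{Lor} can be improved.

If $(\al_0,\al_1)=(\al,0)$, then $w\gtrsim1$ and the basis is besselian by \eqref{norm}. If $(\al_0,\al_1)=(0,\al)$, then $w\lesssim1$ and the basis is hilbertian. In both cases, \eqref{kN} and the second part of Theorem \ref{Th1} show that $k_N\approx(\log N)^{\al/2}$ and that the constant is exactly $K$. \qed

\subsection{Further results}

Gurarii and Gurarii \cite{GG} and James \cite{Ja} proved that normalized Schauder bases of superreflexive spaces satisfy nontrivial upper and lower $\ell^r$ estimates. Related sublinear bounds for unconditional constants in Hilbert spaces are studied in \cite{MS,Ni}. Our argument gives the best exponents in terms of the basis constant.

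\begin{corollary}
Let $\{\be_j\}$ be a normalized Schauder basis of a Hilbert space, not necessarily quasi-greedy, with basis constant at most $K$. Then
\[
C_K^{-1}\|(a_j)\|_{\ell^{q'}}\le\Big\|\sum_ja_j\be_j\Big\|\le C_K\|(a_j)\|_{\ell^q},\qquad k_N\le C_KN^{\al(K)}.
\]
For each $K>1$, none of the three exponents can be improved.
\end{corollary}

\begin{proof}
The proof of \eqref{GW} applies whenever $\max\supp x<\min\supp y$. So the vectors $y_j=a_j\be_j$ satisfy \eqref{hyp} with $\eta_j=0$, and $\|y_J\|\le2K\|\sum_jy_j\|$. Proposition \ref{P1} gives the norm estimates, and H\"older's inequality gives the bound for $k_N$.

For sharpness, take $\al_0=\al_1=\al$ in \S3.3. The vectors $R^{-k}\bone_{B_k}$ form a normalized block basic sequence, with basis constant at most $K$. The claim follows from \eqref{xpm} and the identity $x_m^+=2S_Ax_m^--x_m^-$.
\end{proof}

\section{Appendix I}

We record the two beta integrals used in Lemma \ref{L2}.

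\begin{lemma}\label{Lbeta}
Let $0<\nu<1$, $\nu\ne1/2$, and $b_\nu=\Gamma(1-\nu)\Gamma(2\nu-1)/\Gamma(\nu)$. For $\Delta>0$,
\begin{align*}
\int_0^Tt^{-\nu}(t+\Delta)^{-\nu}dt&=b_\nu\Delta^{1-2\nu}-\frac{T^{1-2\nu}}{2\nu-1}+o(1)\qquad(T\to\infty),\\
\int_0^\Delta t^{-\nu}(\Delta-t)^{-\nu}dt&=-2\cos(\pi\nu)\,b_\nu\Delta^{1-2\nu}.
\end{align*}
\end{lemma}

\begin{proof}
By scaling, take $\Delta=1$. The function
\[
F(\nu)=\int_0^\infty\big[t^{-\nu}(1+t)^{-\nu}-t^{-2\nu}\chi_{(1,\infty)}(t)\big]\,dt
\]
is holomorphic in the strip $0<\re\nu<1$. For $1/2<\nu<1$, Euler's beta integral gives $F(\nu)=b_\nu-1/(2\nu-1)$. By analytic continuation this holds for all $\nu\ne1/2$ in the strip. Adding $\int_1^Tt^{-2\nu}dt$ gives the first formula.

The second integral equals $\Gamma(1-\nu)^2/\Gamma(2-2\nu)$. By the reflection formula, its quotient by $b_\nu$ is $\sin(\pi(2\nu-1))/\sin(\pi\nu)=-2\cos\pi\nu$.
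\end{proof}

\section{Appendix II}

For quasi-greedy bases of $L^p$, $1<p<\infty$, it is shown in \cite[Appendix II]{GW} that $k_N\lesssim(\log N)^{1-\ga}$ with $\ga$ of order $K^{-\max\{2,p\}}$. A discrete version of our method gives $\ga$ of order $1/K$.

Let $\SX$ be a UMD space, for example $L^p$. The discrete Hilbert transform
\[
(\cH u)_n=\sum_{k\ne n}\frac{u_k}{n-k}
\]
is then bounded on $\ell^2(\SZ;\SX)$ \cite{BGM}. Call its norm $\hbar$. The scalar case shows that $\hbar\ge\pi$. The proof below uses a discrete form of the classical relation between left and right fractional integrals and the Hilbert transform; see \cite[\S11]{SKM}.

\begin{theorem}\label{ThU}
Let $\{\be_j\}$ be a basis of a UMD space $\SX$ with quasi-greedy constant $K$. If $0<\ga<\hbar^{-1}\log(1+1/K)$, then
\[
k_N\le C\,(\log N)^{1-\ga},\qquad N\ge2,
\]
where $C$ depends only on $K$, $\hbar$ and $\ga$.
\end{theorem}

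\begin{proof}
Note that $\ga<1/2$. Fix a power of two $R\ge1/\ga$. Let $|A|\le N$, $\|x\|_\infty=1$ and $m=\lceil\log_RN\rceil$. For $1\le j\le m$ put
\[
y_j=S_{A_j}x,\qquad A_j=\{i\in A:R^{-j}<|a_i(x)|\le R^{1-j}\},
\]
and let $y_j=0$ for all other $j\in\SZ$. The remaining part of $S_Ax$ has norm at most $NR^{-m}\le1\le K\|x\|$. By \cite[Lemmas 5.2 and 5.3]{GHO}, $\|S_Bx\|\le C_K\|x\|$ whenever $B\subset\{i:\tau<|a_i(x)|\le2\tau\}$ for some $\tau>0$. Hence $\|y_j\|\lesssim\|x\|$.

Write $(1-z)^{-\ga}=\sum_{k\ge0}g_kz^k$. Then $g_0=1$ and $g_k/g_{k-1}=(k-1+\ga)/k$. So $(g_k)$ is decreasing, $g_k\ge R^{-k}$, and $g_k\lesssim(k+1)^{\ga-1}$. Define $u,v\in\ell^2(\SZ;\SX)$ by
\[
u_n=\sum_{k\ge0}g_ky_{n-k},\qquad v_n=\sum_{k\ge0}g_ky_{n+k}.
\]
The nonzero coefficients of $u_n$ exceed $R^{-n}$ in modulus, and those of $v_{n+1}$ do not. Their supports are disjoint, so \eqref{K} gives
\begin{equation}\label{uv}
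\|u_n\|\le K\|u_n-v_{n+1}\|\le K\|u_n-v_n\|+K\|v_n-v_{n+1}\| .
\end{equation}

On $0<t<2\pi$, the Fourier multiplier of $\cH$ is $\sum_{n\ne0}e^{int}/n=i(\pi-t)$, and
\[
(1-e^{-it})^{-\ga}=e^{-i\ga(\pi-t)}(1-e^{it})^{-\ga}.
\]
Our sequences take values in a finite dimensional space, so the scalar Plancherel theorem gives $v=e^{-\ga\cH}u$. Also, $(v_n-v_{n+1})$ is the convolution of $(y_n)$ with a kernel of $\ell^1$ norm $2$. Taking $\ell^2$ norms in \eqref{uv}, we get
\[
\|u\|_{\ell^2(\SX)}\le K(e^{\ga\hbar}-1)\|u\|_{\ell^2(\SX)}+2K\|(y_n)\|_{\ell^2(\SX)}.
\]
By hypothesis $K(e^{\ga\hbar}-1)<1$, so $\|u\|_{\ell^2(\SX)}\lesssim m^{1/2}\|x\|$.

Finally, let $\tilde g_k\lesssim(k+1)^{-\ga}$ be the Taylor coefficients of $(1-z)^{\ga-1}$. Since $(1-z)^{\ga-1}(1-z)^{-\ga}=(1-z)^{-1}$,
\[
\Big\|\sum_{j=1}^my_j\Big\|=\Big\|\sum_{n=1}^m\tilde g_{m-n}u_n\Big\|\lesssim m^{1/2-\ga}\|u\|_{\ell^2(\SX)}\lesssim m^{1-\ga}\|x\| .\qedhere
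\]
\end{proof}

\begin{remark}
The order $1/K$ is optimal in $L^p[0,1]$, $1<p<\infty$. Write $L^p=Z\oplus Y$, where $Z$ is spanned by independent Gaussian variables on $[0,1/2]$, and $Y$ is a complement containing $L^p[1/2,1]$. Then $Z$ is isometric to $\ell^2$, and $Y$ is isomorphic to $L^p$ by Pe\l czy\'nski's decomposition method. Interlace the basis of $Z$ given by Theorem \ref{Th3} with a fixed normalized unconditional basis of $Y$. The resulting basis has quasi-greedy constant between $K$ and $C_pK$. It satisfies $k_N\gtrsim(\log N)^{1-1/K}$, because $\al(K)\ge1-1/K$. We do not know the exact exponent when $p\ne2$.
\end{remark}

\end{document}
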